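\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mk}{\mathsf m}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{OPTIMAL STRONG APPROXIMATION FOR LATTICE OSCILLATING RANDOM WALKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\small Abstract}
A centered oscillating random walk on $\Z$ whose jumps have a moment of order $p>2$ can be coupled with a skew Brownian motion with almost sure error $o(n^{1/p})$. This is the Koml\'os--Major--Tusn\'ady rate. The moment condition is necessary, and no aperiodicity is needed. Under exponential moments the error is polylogarithmic. We replace the steps of the walk one at a time by pieces of a diffusion. A shift of the interface centers the resulting time delays, which are then absorbed by rescaling later excursions.

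\medskip
\noindent Keywords and phrases: oscillating random walk, strong invariance principle, skew Brownian motion, Lindeberg method, Prokhorov distance

\section{Model and setting}
\subsection{Introduction}

Let $\xi,\xi'$ be integer-valued random variables with laws $\mu,\mu'$, and let $\alpha\in[0,1]$. Kemperman's oscillating random walk \cite{Ke} is the Markov chain $X=(X_n)_{n\ge0}$, with fixed starting point $X_0\in\Z$, whose jump from $x$ has law
\[
\mu\ \text{ if }x\le-1,\qquad \alpha\mu+(1-\alpha)\mu'\ \text{ if }x=0,\qquad \mu'\ \text{ if }x\ge1 .
\]

Peign\'e and Vo \cite{PV} proved that the rescaled walk converges weakly to a skew Brownian motion. They assume that $\mu,\mu'$ are centered, strongly aperiodic and square integrable, and that the jumps towards the origin have a moment of order $3+\delta$. For weak convergence of this and related models under second moments, see \cite{He,PP} and the survey \cite{Pi}. Elvey Price, Peign\'e and Wachtel \cite{EPW} recently proved a local limit theorem.

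We ask how close the trajectories of the walk and of its limit can be made. For ordinary random walks with $p$ moments the answer is $o(n^{1/p})$ \cite{KMT,Ma}. In the presence of an interface, the closest work is that of Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz \cite{CCFR}, who obtain the rate $n^{1/4+o(1)}$ for the nearest-neighbour skew walk by Skorokhod embedding; see also \cite{CF}. It is not enough to apply \cite{KMT} to the two driving walks. The order in which their excursions are interlaced is unstable, and a small error can exchange a long positive excursion with a long negative one.

We use the following hypotheses, of which the first is always in force.

\noindent{\bf H1} {\it $\xi$ and $\xi'$ are centered, with variances $\sigma^2,\sigma'^2\in(0,\infty)$.}

\noindent{\bf H2}$(p)$ {\it $\E|\xi|^p+\E|\xi'|^p<\infty$.}

\noindent{\bf H3} {\it $\E e^{c|\xi|}+\E e^{c|\xi'|}<\infty$ for some $c>0$.}

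Set $\sigma_x=\sigma$ for $x<0$ and $\sigma_x=\sigma'$ for $x\ge0$. By \emph{the diffusion} we mean the oscillating Brownian motion $dY=\sigma_Y\,dB$ of \cite{KW}. It is a martingale with Brownian scaling, and $Y/\sigma_Y$ is the skew Brownian motion $W_\gamma$ whose excursions are positive with probability
\[
\gamma=\frac{\sigma}{\sigma+\sigma'} .
\]
Since $x\mapsto x/\sigma_x$ is bi-Lipschitz, it suffices to compare $X$ with $Y$.

\subsection{Main result}

\begin{theo}\label{main}
Assume {\bf H1} and let $p>2$.
\begin{enumerate}
\item[(i)] Under {\bf H2}$(p)$, one can construct $X$ and $W_\gamma$, with $W_\gamma(0)=0$, on one probability space so that
\[
\max_{k\le n}\Big|\frac{X_k}{\sigma_{X_k}}-W_\gamma(k)\Big|=o(n^{1/p})\qquad\text{a.s.}
\]
\item[(ii)] Conversely, if this error is $O(n^{1/p})$ a.s.\ for some coupling, then {\bf H2}$(p)$ holds.
\item[(iii)] Under {\bf H3}, there is a coupling whose error is $O(\log^{C_0}n)$ a.s., where $C_0$ is an absolute constant.
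\end{enumerate}
\end{theo}

We also obtain a rate in the functional limit theorem. Interpolate $X$ linearly and set $X^{(n)}(t)=X_{nt}/(\sigma_{X_{nt}}\sqrt n)$.

\begin{theo}\label{prok}
Assume {\bf H1} and {\bf H2}$(p)$ with $p>2$. There are numbers $w_n=O(n^{-1/2})$ such that the Prokhorov distance on $C([0,1])$ between the laws of $X^{(n)}$ and of $W_\gamma$ started from $w_n$ is $O(n^{-(p-2)/(2p+2)})$. If $p\le5$ or $\sigma=\sigma'$, one may take $w_n=0$.
\end{theo}

Two comments on sharpness are in order.

$\bullet$ Parts (i) and (ii) of Theorem \ref{main} settle the polynomial rates. Part (iii) does not reach the rate $O(\log n)$ known for $\mu=\mu'$: we do not determine the best $C_0$.

$\bullet$ The exponent in Theorem \ref{prok} is optimal already for $\mu=\mu'$. If $\PP[|\xi|>t]\asymp t^{-p}\log^{-2}t$, the probability of a single large jump gives the lower bound $n^{-(p-2)/(2p+2)-o(1)}$. For $p>5$ and $\sigma\ne\sigma'$ we make no claim with $w_n=0$.

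Our scheme is Lindeberg's replacement method, with smoothing by the future as in Bolthausen \cite{Bo} and, for transport distances, Zhai \cite{Zh}. Here it is applied to whole paths. The correction of passage times by the third moment, and the shift of a boundary, are in the spirit of Siegmund's corrected diffusion approximation \cite{Si}. The flow in Lemma \ref{absorb} uses Moser's method \cite{Mo}.

\subsection{Notations}

The constants $c,C$ may depend on $\mu,\mu',\alpha,X_0,p$. The integer $n$ is large and $\Lambda=\log^2n$.
\begin{itemize}
\item A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.
\item $U\prec V$, or $U=O_\prec(V)$, means that $|U|\le\Lambda^{C}V$ for large $n$, with an absolute exponent $C$.
\end{itemize}
These estimates are uniform in all parameters, so polynomially many of them may be combined. The heights and durations of the passages considered below exceed $n^A$ with probability $O(n^{C-A/3})$. As the exponents in $\prec$ never depend on $A$, we may assume that they are at most $n^A$, with $A$ arbitrary but fixed, when proving a statement w.o.p.

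Couplings are composed by the gluing lemma. In a coupling, a law may be replaced by another at negligible total variation distance. Discrete paths are linearly interpolated.

\medskip
{\it Section 2 couples one passage of a random walk with a Brownian one. Section 3 constructs the shift of the interface and shows how to absorb a centered delay. The theorems are proved in Section 4.}

\section{Auxiliary results for random walks}
\subsection{Two elementary estimates}

\begin{lem}\label{trunc}
Let $\E\zeta^2\le\ell^2/4$. By moving a mass at most $3\ell^{-2}\E[\zeta^2;|\zeta|>\ell]$ to the points $\pm\ell$, one can turn the law of $\zeta$ into a law on $[-\ell,\ell]$ with the same first two moments.
\end{lem}
\begin{proof}
Remove all the mass outside $[-\ell,\ell]$, and the fraction $\E(\zeta^2-\ell^2)^+/\E(\ell^2-\zeta^2)^+\le1$ of the mass inside. The denominator is at least $3\ell^2/4$, so the removed mass $q$ obeys the stated bound. The removed measure has second moment $q\ell^2$, hence first moment in $[-q\ell,q\ell]$. Replace it by the measure on $\{\pm\ell\}$ with the same mass and first moment.
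\end{proof}

\begin{lem}\label{occ}
Let $Z$ be a martingale whose increments $\zeta$ satisfy, conditionally on the past, $\E\zeta^2\le C$ and $\E[\zeta^2;|\zeta|\le L]\ge c$. Then $\E\,\#\{k<l:|Z_k|\le L\}\le C'L\sqrt l$.
\end{lem}
\begin{proof}
Take $\psi$ with $\psi''=\mathbf 1_{[-2L,2L]}$ and $|\psi'|\le2L$. The conditional drift of $\psi(Z_k)$ is nonnegative, and at least $c/2$ when $|Z_k|\le L$. Moreover $\E[\psi(Z_l)-\psi(Z_0)]\le2L\sqrt{Cl}$.
\end{proof}

\subsection{Replacing one step}

\begin{lem}\label{one}
Let $|\zeta|,|\zeta'|\le\Lambda$ and $n^{-A}\le\epsilon\le1$, with $A$ fixed. Suppose that $\E\zeta-\E\zeta'\prec\epsilon^2$ and $\E\zeta^2-\E\zeta'^2\prec\epsilon$. Brownian motions $G,G'$ whose initial laws are those of $\zeta,\zeta'$ can be coupled so that w.o.p.
\[
G(s)-G'(s)\prec\epsilon^2+\frac1{1+s}\qquad\text{for all }s\ge0 .
\]
\end{lem}
\begin{proof}
By time inversion, $V(r)=rG(1/r)$ is a Brownian motion from $0$ with independent random drift $\zeta$. In its own filtration it therefore solves
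\[
dV=m(r,V)\,dr+dB,\qquad m(r,v)=\frac{\E[\zeta e^{\zeta v-\zeta^2r/2}]}{\E[e^{\zeta v-\zeta^2r/2}]} .
\]
Here $|m|\le\Lambda$ and $0\le\partial_vm\le\Lambda^2$. Define $m'$ likewise, and construct $V,V'$ as the strong solutions driven by the same $B$.

Let $r\le\Lambda^{-2}$. For $|v|\le1/\Lambda$, the numerator of $m$ is $\E\zeta+v\E\zeta^2+O_\prec(v^2+r)$. The denominator is $1+v\E\zeta+O_\prec(v^2+r)$ and is at least $e^{-3/2}$. Hence
\[
m(r,v)-m'(r,v)\prec\epsilon^2+v^2+r .
\]
For $|v|>1/\Lambda$ this bound is trivial. W.o.p.\ $V(r)\prec\epsilon+\sqrt r$ on $[0,1]$, so Gronwall's lemma gives $V(r)-V'(r)\prec r(\epsilon^2+r)$ for $r\le\Lambda^{-2}$. This is the claim for $s\ge\Lambda^2$. On $[0,\Lambda^2]$ both $G$ and $G'$ are $\prec1$ w.o.p.
\end{proof}

\subsection{Coupling of first passage paths}

Let $\tau_z$ be the time at which a standard Brownian motion from $z\ge0$ hits $0$. For $z>0$ its density is $f(z,v)=z(2\pi v^3)^{-1/2}e^{-z^2/2v}$. Given a standard three-dimensional Brownian bridge $\mathbf b$, define the Bessel bridge
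\[
R_{z,t}(u)=\big|(1-u/t)(z,0,0)+\sqrt t\,\mathbf b(u/t)\big|,\qquad0\le u\le t .
\]
Paths are extended by $0$ after their lifetime, and $R_{z,t}=0$ if $t\le0$. Classically, if $\tau_z$ and $\mathbf b$ are independent, $R_{z,\tau_z}$ is a Brownian motion from $z$ stopped at $0$; see \cite{RY}. The modulus of continuity of $\mathbf b$ gives, w.o.p., for $t\le n^A$ and $z\prec1+t^+$:
\begin{equation}\label{stab}
\text{changing $z$, $t$ or $u$ by $O_\prec(1)$ changes $R_{z,t}(u)$ by $O_\prec(1)$.}
\end{equation}

\begin{lem}\label{exc}
Let $S$ be a random walk whose steps $\zeta$ satisfy $|\zeta|\le\Lambda$, $\E\zeta=0$, $\E\zeta^2=1$ and $\E|\zeta|^3\le C$. Put $\kappa=\E\zeta^3/3$. Let $\Lambda^9\le K'\le\Lambda^{11}$, $S_0=x\in(K',n^2]$ and $N=\min\{k:S_k\le K'\}$. Let $\mathsf S$ follow $S$ up to time $N$, and then a Brownian motion until it hits $0$, at a time $t^*$.

Then $\mathsf S$ can be coupled with an independent pair $(\tau_x,\mathbf b)$ so that w.o.p.
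\[
\|\mathsf S-R_{x,\tau_x+\kappa x}\|_\infty\prec1,\qquad D:=(t^*+\kappa S_N)-(\tau_x+\kappa x)\prec1 .
\]
If $x\prec1$, then $\E[D;|D|\le\Lambda^C]$ is negligible for every sufficiently large constant $C$.
\end{lem}
\begin{proof}
Let $\mathsf S_k$ follow $S$ up to time $k\wedge N$ and then the path $R_{z,\tau_z+\kappa z}$, where $z=S_{k\wedge N}$ and $\tau_z,\mathbf b$ are fresh and independent. We couple $\mathsf S_k$ with $\mathsf S_{k+1}$ conditionally on $S_0,\dots,S_k$, on $\{k<N\}$. With $k$ as origin of time, their lifetimes are distributed as
\[
t=\kappa z+\tau_z,\qquad t'=\kappa z+1+\kappa\zeta+\tau_{z+\zeta}.
\]

\noindent$\bullet$ \emph{The lifetimes.} The function $F(z,v)=\PP[\tau_z>v]$ satisfies $F_v=\frac12F_{zz}=-f$, and
\[
\PP[t'-\kappa z>v]=\E F(z+\zeta,v-1-\kappa\zeta).
\]
Expand to order three with Lagrange remainder, giving weight $1$ to $\partial_z$ and weight $2$ to $\partial_v$. The terms of weights $1,2,3$ add up to
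\[
\tfrac12F_{zz}-F_v+\tfrac\kappa2F_{zzz}-\kappa F_{zv}=0 .
\]
Each term of higher weight is $O(\Lambda^4)$ times a derivative of $f$ of weight at least $2$. For $v\ge z^2/(2\Lambda)$, a derivative of $f$ of weight $j$ is $O((\Lambda/z)^jf)$. In particular $f$ changes by a bounded factor over distances $O(\Lambda)$. Therefore
\[
\big|\PP[t'-\kappa z>v]-F(z,v)\big|\le C\Lambda^6z^{-2}f(z,v),\qquad v\ge z^2/\Lambda .
\]
W.o.p.\ $\tau_z\ge2z^2/\Lambda$, so the quantile coupling gives $t-t'\prec z^{-2}$. Replace $R_{z,t}$ by $R_{z,t'}$, keeping $\mathbf b$. W.o.p.\ this is a time change moving each time by $O_\prec(z^{-2})$, together with a change of the values by $O_\prec(z^{-2})$.

\noindent$\bullet$ \emph{The paths.} Condition on $t'$, which is w.o.p.\ at least $z^2/\Lambda$. The increments $w$ of $R_{z,t'}$ and of $\mathsf S_{k+1}$ over the first unit of time have laws proportional to
\[
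e^{-w^2/2}(1-e^{-2z(z+w)})f(z+w,t'-1)\,dw
\quad\text{and}\quad
f\big(z+w,t'-1-\kappa(z+w)\big)\,\PP[\zeta\in dw].
\]
The first law may be restricted to $|w|\le\Lambda$ at negligible cost. On this range both factors $f$, divided by their values at $w=0$, equal $1+\beta w+O_\prec(z^{-2})$, with the same $\beta=1/z-z/t'\prec1/z$. So both means are $\beta+O_\prec(z^{-2})$ and both second moments are $1+O_\prec(z^{-1})$.

After time $1$, both paths are Bessel bridges of length $T=t'-1$. They can be written as
\[
(1-u/T)\,\big|\big(z+G(s),B_2(s),B_3(s)\big)\big|,\qquad s=\frac{uT}{T-u}\ge u,
\]
where $G,B_2,B_3$ are independent Brownian motions and $G(0)=w$. Use the same $B_2,B_3$ for both, and apply Lemma \ref{one} with $\epsilon=1/z$. W.o.p.\ the paths then differ at every time $u\ge0$ by $O_\prec(z^{-2}+(1+u)^{-1})$.

\noindent$\bullet$ \emph{Summation.} By optional stopping, from any point of $(K',2^j]$ the walk goes below $K'$ within $C4^j$ steps with probability at least $1/4$. So w.o.p.\ it spends at most $C\Lambda4^j$ steps in this interval before $N$. Hence $\sum_{k<N}S_k^{-2}\prec1$.

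Glue the couplings, and follow a time $u_0$ through the successive time changes. Its images satisfy $u_k-u_0\prec1$, and the total change of value is
\[
\prec\sum_{k<N}\Big(S_k^{-2}+\frac1{1+|u_0-k|}\Big)\prec1 .
\]
The total change of lifetime is $D\prec1$. Finally $\mathsf S$ is obtained from $\mathsf S_N$ by changing the length of the last bridge by $\kappa S_N\prec1$. The first claim now follows from \eqref{stab}.

\noindent$\bullet$ \emph{The mean.} Let $x\prec1$ and $\lambda=n^{-A}$. The positive root of $\E e^{-\vartheta\zeta}=e^\lambda$ is $\vartheta=\sqrt{2\lambda}+\kappa\lambda+O_\prec(\lambda^{3/2})$. Optional stopping gives $\E e^{-\lambda N-\vartheta S_N}=e^{-\vartheta x}$. Put $t_0=\tau_x+\kappa x$. Since $\E e^{-\lambda\tau_z}=e^{-z\sqrt{2\lambda}}$, we get
\[
\E\big[e^{-\lambda t_0}-e^{-\lambda(t_0+D)}\big]\prec\lambda^{3/2}.
\]
Both exponentials are bounded, and $\E|1-e^{-\lambda t_0}|\prec\sqrt\lambda$. So the left side equals $\lambda\E[D;|D|\le\Lambda^C]+O_\prec(\lambda^{3/2})$. As $A$ is arbitrary, the last claim follows.
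\end{proof}

\section{Crossing times and time corrections}
\subsection{The truncated walk and the shift of the interface}

Fix $b$ in the support of $\mu$, and let $h$ be the gcd of the differences of points of this support. For a large integer $M$, apply Lemma \ref{trunc} to $\xi-b$ with $\ell=hM$, and add $b$ back. This gives a centered law $\bar\mu$ on $(b+h\Z)\cap[-CM,CM]$ with variance $\sigma^2$. Define $\bar\mu'$ in the same way.

Let $\varepsilon_M$ be the sum of the total variation distances from $\bar\mu$ to $\mu$ and from $\bar\mu'$ to $\mu'$. Let $m_3$ be the sum of the third absolute moments of $\bar\mu,\bar\mu'$. The squared steps are integrable uniformly in $M$, and $m_3\le CM$. Under {\bf H2}$(p)$,
\begin{equation}\label{eps}
\varepsilon_M\le CM^{-p},\qquad m_3\le C(1+M^{3-p}).
\end{equation}

Let $\bar X$ be the oscillating walk with laws $\bar\mu,\bar\mu'$, and $P$ its kernel. Let $d,d'$ be the gcds of the supports of $\mu,\mu'$. Both $X$ and $\bar X$ live on $\mathbb L=X_0+\gcd(d,d')\Z$. We call $k$ a \emph{crossing time} if $\bar X_k\bar X_{k+1}\le0$.

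\begin{lem}\label{cross}
There is $o\in\mathbb L$ such that the expected number of crossing times before $T_o=\min\{k\ge1:\bar X_k=o\}$ is bounded, uniformly in $\bar X_0\in\mathbb L$ and in large $M$.
\end{lem}
\begin{proof}
The number $-d'$ is a sum of points of the support of $\mu'$. By taking the positive steps first, $X$ can go from any $x\ge1$ to $x-d'$. Likewise it can go from $x\le-1$ to $x+d$. The map equal to $x-d'$ for $x>0$ and to $x+d$ for $x\le0$ eventually brings each point into $(-d',d]$, and it permutes $\mathbb L\cap(-d',d]$ cyclically. Take $o=0$ if $0\in\mathbb L$, and any point of this cycle otherwise. From each point of $\mathbb L$, some fixed path then leads to $o$. Its probability for $\bar X$ stays bounded below as $M\to\infty$.

Start the $\bar\mu'$-walk from $x\ge1$ and kill it on leaving the positive integers. Decomposing at the minimum, its Green function at $y$ is $\sum_{j=1}^{x\wedge y}u_-(x-j)u_+(y-j)$. Here $u_-\le1$ and $u_+\le1/\bar\mu'(0,\infty)$ are the renewal mass functions of the strict descending and weak ascending ladder heights. So the overshoot exceeds $L$ with probability at most $C\sum_{y\ge1}y\,\bar\mu'(-\infty,-y-L)$. By uniform integrability this is at most $1/2$ for some fixed $L$. The same bound holds from $x\le0$.

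Thus each crossing lands in $[-L,L]$ with conditional probability at least $1/2$. From there $o$ is reached in a bounded number of steps with probability at least $c$. The number of crossings before $T_o$ therefore has a geometric tail.
\end{proof}

Let $\Theta(y)=y^2/\sigma_y^2$, so that $\Theta(Y(t))-t$ is a martingale. The next proposition builds a similar martingale for $\bar X$, with the linear terms required by Lemma \ref{exc}. Put $\varkappa_y=\int z^3d\bar\mu/(3\sigma^4)$ for $y<0$ and $\varkappa_y=\int z^3d\bar\mu'/(3\sigma'^4)$ for $y\ge0$.

\begin{prop}\label{corr}
Let $\sigma\ne\sigma'$. There are $a\in\mathbb R$, with $|a|\le Cm_3$, and $\varphi:\mathbb L\to\mathbb R$ such that
\[
(P-I)\big[\Theta(\cdot-a)-\varphi\big]=1,\qquad\sup_x\big|\varphi(x)-\varkappa_{x-a}\,(x-a)\big|\le CM^2 .
\]
\end{prop}
\begin{proof}
Set $g=(P-I)\Theta-1$ and $g_1=(P-I)|\cdot|\ge0$. For $x\ne0$,
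\[
|g(x)|\le C\,\E_x[\bar X_1^2;x\bar X_1<0],\qquad g_1(x)=2\,\E_x[|\bar X_1|;x\bar X_1<0],
\]
and both functions are bounded at $0$. Let $\mathcal Gg(x)=\E_x\sum_{k<T_o}g(\bar X_k)$. Lemma \ref{cross} gives $\mathcal G|g|\le CM^2$ and $\mathcal Gg_1\le CM$.

For $y\in\mathbb L$, the function $|\cdot-y|-|\cdot|$ is bounded and $(P-I)|\cdot-y|\ge c\mathbf 1_{\{y\}}$. Optional stopping at $T_o$ yields $\mathcal Gg_1(o)\ge c\,\mathcal G\mathbf 1_{\{y\}}(o)$. Hence $\beta=\mathcal Gg(o)/\mathcal Gg_1(o)$ is well defined, and $|\beta|\le C\sum_y|g(y)|\le Cm_3$.

The function $\psi=\mathcal G(g-\beta g_1)$ is $O(M^2)$ and vanishes at $o$, so $(I-P)\psi=g-\beta g_1$. Thus, for any $\beta'$, the function $Q(x)=\Theta(x)-\beta|x|+\beta'x+\psi(x)$ satisfies $(P-I)Q=1$.

Take $\varphi=\Theta(\cdot-a)-Q$. For $|a|\le CM$, it is linear on each half-line up to $O(M^2)$, with slopes
\[
-2a/\sigma^2-\beta-\beta'\quad\text{on }x<0,\qquad-2a/\sigma'^2+\beta-\beta'\quad\text{on }x>0 .
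\]
Since $\sigma\ne\sigma'$, there is a unique pair $(a,\beta')$ for which these are $\varkappa_{-1}$ and $\varkappa_1$. It satisfies $|a|+|\beta'|\le Cm_3$.
\end{proof}

\subsection{Absorbing a centered delay}

Suppose that two copies of the diffusion leave $0$ at nearby random times whose difference is centered. We show that they can be coupled so that the delay fades out. We write $\N$ for a standard logistic variable, independent of everything else. Its density $e^{-u}/(1+e^{-u})^2$ has logarithmic derivative bounded by $1$.

\begin{lem}\label{absorb}
Let $\delta\ge1$ and $\Lambda\delta\le r\prec1$. Let $\mk$ be a random mark in a Polish space, and let $t,\eta,\eta'$ be real random variables with $|\eta|,|\eta'|\le\delta$ and $\E\eta=\E\eta'$. Suppose that, given $\mk$, the law of $t$ is a mixture of the laws of $\tau_y$, $0\le y\le\sqrt r$.

Consider two triples $(\mk,e,Y)$ and $(\mk',e',Y')$ such that
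\[
(\mk,e)\overset{d}{=}(\mk,t+\eta+r\N),\qquad(\mk',e')\overset{d}{=}(\mk,t+\eta'+r\N),
\]
and such that, given the first two entries of its triple, $Y$ (resp.\ $Y'$) is a diffusion started from $0$ at time $e$ (resp.\ $e'$). They can be coupled so that w.o.p.:
\begin{enumerate}
\item[(a)] $e-e'\prec1$, and $\mk=\mk'$ if $e'>r$;
\item[(b)] an increasing homeomorphism $\Gamma:[e,\infty)\to[e',\infty)$ maps the zeros of $Y$ onto those of $Y'$, and for every zero $g$ of $Y$ and every $u\ge g$,
\[
|\Gamma(u)-u|+|Y'(\Gamma(u))-Y(u)|\prec\min\Big\{1,\frac{1+|e|}{1+\min(|g|,n^2)}\Big\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
\noindent$\bullet$ \emph{The densities.} Condition on $\mk$, and realize $e,e'$ with the same $t$ and $\N$. Their densities $\rho,\rho'$ are smooth and comparable to that of $t+r\N$. The function $\Phi_0(s)=\E[(e-s)^+-(e'-s)^+\mid\mk]$ satisfies
\[
\Phi_0''=\rho-\rho',\qquad|\Phi_0'|\le C\delta\rho,\qquad\Phi_0(+\infty)=0,\qquad\Phi_0(-\infty)=\bar\eta:=\E[\eta-\eta'\mid\mk].
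\]
We also have
\[
\rho\ge c/r\ \text{ on }[-4r,4r],\qquad\int_{-\infty}^s\rho\le Cr\rho(s)\ \ (s<-4r),\qquad\int_s^\infty\rho\le Cs\rho(s)\ \ (s>4r).
\]
It suffices to check these for the density of $\tau_y+r\N$. The first follows from $\PP[\tau_y\le r]\ge c$. The second holds because each logistic tail is at most twice the density. For the third, the same fact bounds the integral by $\PP[\tau_y>s]+2r\rho(s)$, and $\PP[\tau_y>s]\le Csf(y,s)\le Cs\rho(s)$.

Fix a smooth nonincreasing $\varpi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\Phi(s)=\Phi_0(s)-\bar\eta\,\varpi(2s/r)$ and $\tilde\rho=\rho-\Phi''$. Since $r\ge\Lambda\delta$, the function $\tilde\rho$ is a probability density, and
\begin{equation}\label{flux}
\tilde\rho\asymp\rho,\qquad|\Phi'|\le C\delta\rho,\qquad|\Phi(s)|\le C\delta(r+s^+)\rho(s).
\end{equation}
The densities $\tilde\rho$ and $\rho'$ agree outside $[0,r]$. They have the same average over $\mk$, because $\E\bar\eta=0$. So it is enough to build the coupling with $\tilde\rho$ in place of $\rho'$ and with equal marks. Afterwards, on $\{e'\in[0,r]\}$, we resample $\mk'$ from its correct conditional law given $e'$.

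\noindent$\bullet$ \emph{Cutting the diffusion into pieces.} Let $q=\lceil2\log_2n\rceil$. Let $\omega_1,\dots,\omega_q$ be independent diffusions from $0$, where $\omega_j$ is stopped at its first zero $D_j$ after time $1$. With independent logistic variables $\N_j$, put
\[
A_0=r,\qquad A_j=2A_{j-1}D_j,\qquad U_j=A_{j-1}(2+\N_j/\Lambda),\qquad t_j=U_jD_j=A_j\Big(1+\frac{\N_j}{2\Lambda}\Big).
\]
Concatenate the paths $|U_j|^{1/2}\omega_j(\cdot/|U_j|)$ and continue with an independent diffusion from $0$. Since $U_j$ does not depend on $\omega_j,\omega_{j+1},\dots$, scaling and the strong Markov property show that the result is a diffusion from $0$. W.o.p.\ $A_{j-1}\le U_j\le3A_{j-1}$ for all $j$.

We use the same $\omega_j$ and the same continuation for $Y$ and $Y'$, and we condition on them. Only $t_0=e$ and $t_1,\dots,t_q$ will be changed. The density $G$ of $(t_1,\dots,t_q)$ satisfies $|\partial_jG|\le2\Lambda G/A_j$, where $\partial_j=\partial/\partial t_j$.

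\noindent$\bullet$ \emph{The flow.} Put $\Sigma_j=t_0+\dots+t_j$ and $\partial_{q+1}=0$, so that $\partial/\partial\Sigma_j=\partial_j-\partial_{j+1}$. Define a partition of unity $\psi_1,\dots,\psi_{q+1}$ by $\psi_1+\dots+\psi_i=\varpi(t_0/A_i)$ for $i\le q$. Set $P_i=\psi_i(t_0)\Phi(t_0)G$ and
\[
F_j=\sum_{i>j}(\partial_0+\partial_i)P_i+\sum_{1\le i\le j}(\partial_j+\partial_{j+1})P_i,\qquad0\le j\le q .
\]
Telescoping gives
\[
\sum_{j=0}^q\frac{\partial F_j}{\partial\Sigma_j}=\sum_i\Big[\partial_0^2-\partial_i^2+\sum_{j=i}^q(\partial_j^2-\partial_{j+1}^2)\Big]P_i=\Phi''G=(\rho-\tilde\rho)G .
\]
On the support of $\psi_i$ we have $r+t_0^+\ge A_{i-1}$, and $r+t_0^+\le3A_i$ if $i\le q$. These supports have bounded overlap, and $|\psi_i'|\le C/(r+t_0^+)$. So \eqref{flux} gives
\[
|F_j|\le C\Lambda\delta\,\rho G\,\min\{1,(r+t_0^+)/A_j\}.
\]
The densities $p_s=((1-s)\rho+s\tilde\rho)G$, $0\le s\le1$, solve the continuity equation in the coordinates $\Sigma_j$, with the smooth bounded velocity field $(F_j/p_s)_j$. Its flow therefore carries $p_0$ to $p_1$. This defines the coupling, and
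\begin{equation}\label{shift}
\Sigma_j'-\Sigma_j\prec\min\{1,(1+|e|)/A_j\},\qquad0\le j\le q .
\end{equation}
In particular (a) holds.

\noindent$\bullet$ \emph{Proof of (b).} Let $\Gamma$ interpolate linearly between the values $\Gamma(\Sigma_j)=\Sigma_j'$, and be a translation after $\Sigma_q$. W.o.p.\ $\|\omega_j\|_\infty\prec\sqrt{D_j}$, so the values on the $j$th piece change by $O_\prec(|t_j-t_j'|)$. A zero $g\in[\Sigma_{j-1},\Sigma_j)$ satisfies $g\le\Sigma_{j-1}+U_j$, whence $|g|\le|e|+CA_{j-1}$. Now (b) follows from \eqref{shift} for the indices $j-1,\dots,q$. For $g\ge\Sigma_q$, use $A_q\ge n^2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{prok}}
\subsection{Approximation of the truncated walk}

Let $a$ be given by Proposition \ref{corr} if $\sigma\ne\sigma'$, and let $a=0$ otherwise.

\begin{prop}\label{core}
Let $M\le\sqrt n$ be large enough, and let $x\in\mathbb L$ with $|x|\le n$. The walk $\bar X$ from $x$ and the diffusion $Y$ from $x-a$ can be coupled so that
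\[
\max_{k\le n}|\bar X_k-Y(k)|\prec M
\]
outside an event of probability at most $1/n$ if $|x|\le\Lambda M$, and at most $CM/|x|$ otherwise.
\end{prop}
\begin{proof}
The chain $Z_k=(\bar X_{kM^2}-a)/M$ is a martingale whose conditional variances lie between $\sigma^2$ and $\sigma'^2$. Freedman's martingale form of Bernstein's inequality gives
\[
\PP\big[\max_{j\le M^2}|\bar X_j-\bar X_0|>uM\big]\le Ce^{-cu}.
\]
By scaling, it suffices to couple $Z$ with a diffusion from $Z_0$, with error $\prec1$ on $[0,n]$. We use freely that w.o.p.\ a diffusion oscillates by at most $\Lambda$ on each unit subinterval of $[0,n^3]$.

Suppose first that $\sigma=\sigma'$. Let $H_k$ follow $Z$ up to time $k$ and the diffusion afterwards. Given the past, the increments of $H_k$ and $H_{k+1}$ on $[k,k+1]$ have the same first two moments. Lemmas \ref{trunc} and \ref{one} couple these paths with error $\prec n^{-2}+(1+|u-k|)^{-1}$ at time $u$. Summing over $k<n$ gives the result.

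From now on $\sigma\ne\sigma'$.

\medskip\noindent$\bullet$ \emph{Step 1: the intermediate processes.} Let $K=\Lambda^{10}$. Let $k_0=0$ if $|Z_0|\le K$. Otherwise let $k_0$ be the first time $Z$ leaves the half-line of $\{|z|>K\}$ in which it starts. Write $z_i=Z_{k_i}$.
\begin{itemize}
\item If $|z_i|\le K$, set $k_{i+1}=k_i+1$ (a \emph{short step}).
\item If $|z_i|>K$, let $k_{i+1}$ be the next time $Z$ leaves its current half-line of $\{|z|>K\}$ (a \emph{long step}).
\end{itemize}
With $m=\lceil\Lambda^2K^2\rceil$, the following hold w.o.p.\ for indices up to $3n$.
\begin{enumerate}
\item[(P1)] $|z_i|\le2K$.
\item[(P2)] Both signs occur among any $m$ consecutive $z_i$.
\item[(P3)] Every subinterval of $[0,2n]$ of length $l\ge1$ contains $O_\prec(\sqrt l)$ of the $k_i$.
\end{enumerate}
Property (P1) comes from the tails of the increments. By optional stopping, from any point of $[-2K,2K]$ the chain visits both half-lines within $CK^2$ steps with probability at least $c$. Each sojourn in a half-line after $k_0$ begins at some $k_i$, so the Markov property gives (P2). For (P3), use Lemma \ref{occ} with $L=2K$ and iterate Markov's inequality $\lceil\Lambda\rceil$ times.

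Put $\phi(z)=M^{-2}\varphi(a+Mz)$. By Proposition \ref{corr},
\begin{equation}\label{mart}
\E_z[\Theta(Z_1)-\Theta(z)]=1+\E_z[\phi(Z_1)-\phi(z)],\qquad\phi(z)=\varkappa_zz/M+\chi(z),
\end{equation}
where $|\chi|\le C$. Moreover $\chi((\cdot-a)/M)$ is $P$-harmonic outside $[-CM,CM]$.

Given $Z$ up to time $k_i$, let $Y_i$ be a diffusion started from $z_i$ at time $k_i+\phi(z_i)+r\N$, and equal to $z_i$ before that time. The number $r\prec1$ is fixed below. Let $d_i$ be its first zero from its starting time on. Let $H_i$ equal $Z$ on $[0,k_i]$ and $Y_i$ afterwards.

\medskip\noindent$\bullet$ \emph{Step 2: coupling $H_i$ with $H_{i+1}$.} Condition on $Z$ up to time $k_i$, with $z=z_i\in[-2K,2K]$. Write $z'=z_{i+1}$ and take $k_i$ as origin of time. We define the data of Lemma \ref{absorb}. The mark will be $\mk=(\epsilon,\mathbf b)$, a sign and a bridge, with the convention $\operatorname{sign}0=1$.

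\emph{Short step.} Use Skorokhod's embedding by an independent random interval to find a time $T$ at which the diffusion from $z$ has the law of $z'$, and identify this value with $z'$. The interval has length at most $CM$, and w.o.p.\ at most $2\Lambda$. So $\E T^2\le CM^4$, and $T\prec1$ w.o.p. Let $\epsilon=\operatorname{sign}z'$, and let $t$ be the further time needed to reach $0$. This last passage is $\epsilon\sigma_\epsilon R_{|z'|/\sigma_\epsilon,t}$, with a bridge $\mathbf b$ independent of $(T,z',t)$. Set
\[
\eta=\phi(z)+T,\qquad\eta'=1+\phi(z').
\]
Since $\E T=\E\Theta(z')-\Theta(z)$, identity \eqref{mart} gives $\E\eta=\E\eta'$.

\emph{Long step.} Let $\epsilon=\operatorname{sign}z$ and $y=|z|/\sigma_\epsilon$. By Lemma \ref{trunc}, w.o.p.\ $\epsilon Z/\sigma_\epsilon$ coincides during this step with a walk as in Lemma \ref{exc}, with $K'=K/\sigma_\epsilon$. Up to a negligible error, its parameter $\kappa$ satisfies $\kappa|z|/\sigma_\epsilon=\varkappa_zz/M$. Take $t=\tau_y$ and $\mathbf b$ from that lemma, and use them to build the first passage of $Y_i$. Set
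\[
\eta=\phi(z),\qquad\eta'=t^*+\phi(z')-t .
\]
Up to a negligible error, $\eta'-\eta=D+\chi(z')-\chi(z)$. The mean of $\chi(z')-\chi(z)$ is negligible by optional stopping, because w.o.p.\ $\bar X$ stays outside $[-CM,CM]$ during the step.

\emph{Both cases.} There is $\delta\prec1$ such that the event $\mathcal E=\{|\eta|,|\eta'|\le\delta/2\}$ holds w.o.p.\ and $\E[\eta-\eta';\mathcal E]$ is negligible. Fix $r=\Lambda\max(\delta,K^2)$. Set $\eta=\eta'=0$ off $\mathcal E$, and add a negligible constant to $\eta'$ to make the means equal. In a short step, also set $t=0$ when $|z'|>2K$. Thanks to the noise $r\N$, these changes are negligible in total variation. The hypotheses of Lemma \ref{absorb} now hold.

The time $e=t+\eta+r\N$ is a zero of $Y_i$, and $e'=t+\eta'+r\N$ is the first zero of $Y_{i+1}$. In each process, the path after that time is an independent diffusion from $0$. By Lemma \ref{exc} and \eqref{stab}, w.o.p.
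\begin{equation}\label{templ}
H_i=\epsilon\sigma_\epsilon R_{0,e}+O_\prec(1)\ \text{ on }[0,e],\qquad H_{i+1}=\epsilon\sigma_\epsilon R_{0,e'}+O_\prec(1)\ \text{ on }[0,e'].
\end{equation}
Each statement in \eqref{templ} concerns only the joint law of one process and its mark.

Now couple the marks, the times $e,e'$ and the subsequent diffusions by Lemma \ref{absorb}. Sample the initial parts of the two processes from their conditional laws given $(\mk,e)$ and $(\mk',e')$. Each process with its mark keeps its law, so \eqref{templ} remains true, with $\mk'$ on the right. Either the marks agree, or $e,e'\prec1$. With part (b) of the lemma, this gives w.o.p.
\begin{equation}\label{crude}
\sup_{u\le n}|H_i(u)-H_{i+1}(u)|\prec1 .
\end{equation}
Glue these couplings for $i<3n$. We return to absolute time, and call $\Gamma_i$ the homeomorphism of the $i$th coupling. We write $e_i$ for its value of $e$, still measured from $k_i$.

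\medskip\noindent$\bullet$ \emph{Step 3: the first passages.} There is $r'\prec1$ for which the following holds w.o.p. If $d_i>k_i+r'$, then $Y_i$ has no zero during the embedding, if there is one. So $d_i=k_i+e_i$ and $\epsilon=\operatorname{sign}z_i$. By part (a) of Lemma \ref{absorb}, it follows that $d_{i+1}-d_i\prec1$ and $\operatorname{sign}z_{i+1}=\operatorname{sign}z_i$. By (P2), this cannot happen $m$ times in a row. Hence, for $i\le2n$,
\begin{equation}\label{first}
k_i-O_\prec(1)\le d_i\le k_{i+m}+O_\prec(1),\qquad1+|e_i|\prec k_{i+m+1}-k_i .
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 4: summation.} Let $u\le n$, and let $I$ be the largest index with $\max(k_I,d_I)\le u$. If there is none, set $I=0$. By \eqref{first}, $u\le k_{I+m'}$ for some $m'\prec1$. Then \eqref{crude} gives
\[
Z(u)=H_{I+m'}(u)=H_I(u)+O_\prec(1).
\]
It remains to compare $H_I(u)=Y_I(u)$ with $H_0(u)=Y_0(u)$ when $I\ge1$.

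Put $g_I=d_I$ and $u_I=u$, and define $g_i=\Gamma_i^{-1}(g_{i+1})$ and $u_i=\Gamma_i^{-1}(u_{i+1})$ for $i<I$. These are well defined: by induction $g_{i+1}$ is a zero of $Y_{i+1}$, so $u_{i+1}\ge g_{i+1}\ge d_{i+1}$. Set
\[
\Delta_i=|g_{i+1}-g_i|+|u_{i+1}-u_i|+|Y_{i+1}(u_{i+1})-Y_i(u_i)|,\qquad\Delta=1+(k_I-d_I)^++\sum_{i<I}\Delta_i .
\]
Each $\Delta_i\prec1$, and $k_I-\Delta\le g_i\le n^2$. If $k_I-k_i\ge2\Delta$, then $g_i-k_i\ge(k_I-k_i)/2$. In that case Lemma \ref{absorb}(b) and \eqref{first} give
\[
\Delta_i\prec\min\Big\{1,\frac{k_{i+m+1}-k_i}{k_I-k_i}\Big\}.
\]
For $i+m+1<I$ the fraction is at most $\log\frac{k_I-k_i}{k_I-k_{i+m+1}}$. So the minima add up to at most $(m+1)(1+\log n)\prec1$. By (P3), the indices with $k_I-k_i<2\Delta$ number $O_\prec(\sqrt\Delta)$. Therefore
\[
\Delta\prec1+\sqrt\Delta,\qquad\text{and so}\qquad\Delta\prec1 .
\]
It follows that $Y_I(u)-Y_0(u)\prec1$. We have proved that w.o.p.\ $Z-H_0\prec1$ uniformly on $[0,n]$.

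\medskip\noindent$\bullet$ \emph{Step 5: the initial passage.} If $|Z_0|\le K$, then $H_0$ is a diffusion from $Z_0$ shifted in time by $O_\prec(1)$, and we are done. This covers the case $|x|\le\Lambda M$.

Otherwise let $y=|Z_0|/\sigma_{Z_0}\ge c|x|/M$. By Lemma \ref{exc}, w.o.p.\ $H_0$ is within $O_\prec(1)$ of the path $\pm\sigma_{Z_0}R_{y,\tau_y+\kappa y}$ followed by an independent diffusion from $0$. By scaling, the laws of $\tau_y+\kappa y$ and $\tau_y$ are at total variation distance at most $C/y$. So this path can be coupled to equal a diffusion from $Z_0$, except with probability $CM/|x|$.
\end{proof}

\subsection{Restoring the large jumps}

Let $J_n=\max_{k\le n}|X_k-X_{k-1}|$. We shall truncate well below $n^{1/p}$ and compensate each large jump separately. This is why the logarithms in Proposition \ref{core} cost nothing.

\begin{lem}\label{big}
Fix $\theta\in(0,1/2)$, and suppose that $M\le n^{1/2-\theta}$ and $n\varepsilon_M\le n^{\theta/8}$. The walks $X$ and $\bar X$, from any common point of $\mathbb L$, can be coupled so that
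\[
\PP\Big[J_n\le n^{1/2-\theta},\ \max_{k\le n}|X_k-\bar X_k|>J_n+CM\Big]\le Cn^{1-\theta/4}\varepsilon_M .
\]
\end{lem}
\begin{proof}
We first couple two $\mu$-walks whose starting points differ by $v\in h\Z$. Choose two words of equal length in the support of $\mu$ whose sums differ by $h$, and group the steps into packets of that length. The law of a packet is a mixture, one component of which is a fair choice between the two words. Let both walks use this component for the same packets, and let all their other packets agree.

Among $l$ steps there are at least $cl$ fair choices, except with probability $C/l$. A symmetric binomial law of that size is at total variation distance at most $C|v|/\sqrt l$ from its translate by $v/h$. So the numbers of occurrences of the first word can be made to differ by exactly the amount that closes the gap. Given these numbers, take the two uniform sets of occurrences to be nested. Except with probability $C|v|/\sqrt l$, the walks then meet within $l$ steps and stay within $|v|+C$ of each other. The same holds for $\mu'$.

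Now let $L=n^{1/2-\theta/4}$ and $l\asymp n^{1-\theta}$. While $X=\bar X$, couple their steps maximally. By Lemma \ref{occ}, a disagreement from a point of $[-L,L]$ occurs before time $n$ with probability at most $C\varepsilon_ML\sqrt n=Cn^{1-\theta/4}\varepsilon_M$.

After any other disagreement in which the step of $X$ is at most $n^{1/2-\theta}$ in absolute value, use the coupling above for $l$ steps. It applies as long as neither walk changes sign and the $\bar\mu$- or $\bar\mu'$-steps of $\bar X$ agree with untruncated ones. So it fails with conditional probability at most
\[
Cn^{1/2-\theta}/\sqrt l+Cl/L^2+l\varepsilon_M\le Cn^{-\theta/2}.
\]
The expected number of attempts is at most $n\varepsilon_M$. In all remaining cases, continue the walks independently.
\end{proof}

\subsection{The almost sure bounds}

We need two ways of coupling diffusions $Y,Y'$ started from $y,y'$.
\begin{enumerate}
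\item[(A)] Let $L\le\min(|y|,\sqrt n)$ and $|y-y'|\le L/2$. W.o.p.\ both are Brownian motions with variance $\sigma_y^2$ up to time $L^2/\Lambda^2$. Close the gap linearly over this time. By the Cameron--Martin formula, we get $\sup|Y-Y'|\le|y-y'|$ and $Y(n)=Y'(n)$, except with probability $C\Lambda|y-y'|/L+1/n$.
\item[(B)] Run them independently until they meet, and together afterwards. Until then $Y-Y'$ is a continuous martingale whose bracket grows at least linearly. So it reaches size $b$ with probability at most $|y-y'|/b$. If $|y-y'|\le3A\sqrt n$, they meet before time $n$ with probability at least $c(A)>0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(i) and (iii)]
Fix $0<\theta<1/2-1/p$. Take $M_n=\lceil n^{(1-\theta/9)/p}\rceil$ in case (i) and $M_n=\lceil\Lambda\rceil$ in case (iii). The hypotheses of Lemma \ref{big} hold for large $n$, by \eqref{eps} in case (i) and because $\varepsilon_M\le Ce^{-cM}$ in case (iii). Also $\PP[J_n>n^{1/2-\theta}]=O(n^{-c})$. Put $L=n^{1/2-\theta/4}$.

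Couple $X$ and $Y$, with $Y(0)=0$, arbitrarily on an initial interval, and then proceed over the blocks $[n,2n]$, $n=2^j$. Given the past, let $x=X_n$ and $y=Y(n)$. Call $n$ \emph{good} if $|x-y|\le n^{1/2-\theta/2}$.

If $|x|\le n$, couple $X$ with $\bar X$ by Lemma \ref{big}, and $\bar X$ with a diffusion $Y'$ from $x-a$ by Proposition \ref{core}. Couple $Y'$ with $Y$ by (A) if $n$ is good and $|y|\ge L$, and by (B) otherwise. If $|x|>n$, use any coupling. On each block $X$ and $Y$ have their correct conditional laws, so they have their correct laws globally.

We have $\PP[|Y(n)|\notin[L,n/2]]=O(n^{-c})$. Thus, outside an event of probability $O(n^{-c})$, if $n$ is good then $2n$ is good and
\begin{equation}\label{block}
\begin{aligned}
\max_{n\le k\le2n}|X_k-Y(k)|&\le|X_n-Y(n)|+J_{2n}+\Lambda^CM_n,\\
|X_{2n}-Y(2n)|&\le J_{2n}+\Lambda^CM_n .
\end{aligned}
\end{equation}
By the Borel--Cantelli lemma, a.s.\ this implication holds for all large $j$.

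On $\{|X_n|,|Y(n)|\le A\sqrt n\}$, the time $2n$ is good with conditional probability at least $c(A)/2$ for large $n$. This event has probability at least $1-C/A^2$, so it occurs infinitely often with at least that probability. By the conditional Borel--Cantelli lemma, and letting $A\to\infty$, a.s.\ infinitely many $n$ are good.

Hence \eqref{block} holds a.s.\ for all large $j$, and
\[
\max_{k\le n}|X_k-Y(k)|=O(J_{2n}+\Lambda^CM_n)\qquad\text{a.s.}
\]
Finally, a.s.\ $J_n=o(n^{1/p})$ under {\bf H2}$(p)$, and $J_n=O(\log n)$ under {\bf H3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Such a coupling implies that $X_k-X_{k-1}=O(k^{1/p})$ a.s.\ and that $\PP[X_k>0]\to\gamma$. Suppose that $\E|\xi'|^p=\infty$. Fix $A$ and put $q_k=\PP[|\xi'|>Ak^{1/p}]$, so that $\sum q_k=\infty$. The ratios
\[
\sum_{k\le n}q_k\mathbf 1_{\{X_{k-1}>0\}}\Big/\sum_{k\le n}q_k
\]
lie in $[0,1]$, and their means tend to $\gamma$. So the numerator diverges with probability at least $\gamma$. By the conditional Borel--Cantelli lemma, $|X_k-X_{k-1}|>Ak^{1/p}$ infinitely often with probability at least $\gamma$. As $A$ is arbitrary, this is a contradiction. The argument for $\xi$ is the same.
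\end{proof}

\subsection{The Prokhorov distance}

\begin{proof}[Proof of Theorem \ref{prok}]
Let $b=n^{3/(2p+2)}$, so that $nb^{-p}=b/\sqrt n=n^{-(p-2)/(2p+2)}$. Fix $\theta>0$ with $b\le n^{1/2-\theta}$. Take $M=\lfloor b/\Lambda^C\rfloor$, with $C$ so large that the error in Proposition \ref{core} is at most $b$.

We have $\PP[J_n>b]\le Cb/\sqrt n$, and $n\varepsilon_M\prec b/\sqrt n$ by \eqref{eps}. So Lemma \ref{big} and Proposition \ref{core} couple $X$ with a diffusion from $y=X_0-a$, with error at most $Cb$ on $[0,n]$, outside an event of probability $Cb/\sqrt n$. After rescaling, this is the required bound with $w_n=y/(\sigma_y\sqrt n)$.

By \eqref{eps}, $|y|\le C(1+b^{3-p})$. In particular $w_n=O(n^{-1/2})$ when $p\ge3$. If $2<p\le5$, then $|y|/b\le Cb/\sqrt n$, so coupling (B) replaces $y$ by $0$ within the same bounds. If $\sigma=\sigma'$, a translation does so.
\end{proof}

\end{document}
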